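# RECURRENCE QUANTIFICATION WITH OPTIMAL WARNING TIME FOR A CRITICAL REGIME. EXAMPLES FROM FINANCIAL BUBBLE MODELS

Claude

*Autonomous unpublished manuscript*

Keywords: financial bubble, Recurrence Plot, Recurrence Quantification Analysis, sequential detection, log-periodic law, minimax bound

**Abstract.** Recurrence Plots (RP) and Recurrence Quantification Analysis (RQA) have been proposed as tools for recognizing a bubble before it bursts, on the evidence of case studies. We construct an RQA variable for which this can be proved. Its probability of ever giving a false alarm is at most a prescribed $\alpha$, for wide classes of unknown volatility. Without knowing the shape of the bubble, it attains the detection probability of the best rule that knows both shape and volatility, up to an error of order $b^{-1/6}$. Here $b=\ln(N/\alpha)$, and $N$ is the length of the record in units of the allowed delay. No rule, based on recurrences or not, has an error of smaller order. The same plot gives a confidence set for the initial bubble time whose size is asymptotically the smallest possible. The limit law of the best warning time is derived for log-periodic bubbles.

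## 1. Introduction

A warning of a crash is useful if it comes early and is seldom given in a normal market. Fabretti and Ausloos [1] applied RP [2] and RQA [3] to the DAX and the NASDAQ. They saw the plot change before the crash of April 2000, placed the start of the NASDAQ bubble on Oct. 19, 1999, and reported a recognition delay of $(m-1)d$ days, where $m$ and $d$ are the embedding parameters. The false alarm probability, the error on the date and the possibility of an earlier warning were left open. Bootstrap bounds [4] and laws of large numbers [5] have since been given for RQA variables, but they do not settle these questions.

In econometrics, bubbles are monitored by recursive unit root and CUSUM statistics [6, 7, 8]. There are versions robust to volatility [9, 10], and the delays have been studied [11]. Kurozumi and Skrobotov [12] give asymptotic confidence sets for the dates of an observed episode.

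Sharper optimality results come from sequential change detection. For an independent stationary signal with unknown parameters, rules that are optimal to first order [13] and nearly to second order [14] are known. For a signal that evolves after the change, as a bubble does, Liang, Tartakovsky and Veeravalli [15] prove first order optimality when its form is known up to parameters. Nonparametric false alarm control by supermartingales is developed in [16], and finite sample confidence sets after an alarm in [17].

Here neither the form of the signal nor the volatility is known. Our main result (Theorems 2 and 3) is that one RQA variable reproduces the whole limiting power curve of a fully informed rule, and that the remaining loss has the smallest possible order. We know of no earlier result of this kind, within or outside recurrence analysis.

Several ingredients are borrowed. Successive crossings of a continuous martingale are coin tosses; this underlies the crossing tree tests of Jones and Rolls [18] and the betting strategies of [19]. Penalties by code length come from [20]. Cube root complexities are familiar for functions of bounded variation and for isotonic prediction [21]. Lower bounds by random signs follow Ingster [22]. The confidence set adapts the likelihood ratio sets of Siegmund [23], and the lower bound on its size uses Pratt's argument [24].

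The paper has a general part and a part on examples. The model is set in Sect. 2, the relevant lines of the RP are described in Sect. 3, and the RQA variable is defined in Sect. 4. The warning time is treated in Sect. 5 and the initial time in Sect. 6. After practical considerations (Sect. 7), log-periodic and explosive bubbles are discussed in Sect. 8 and 9, and Sect. 10 concludes. Two lemmas are proved in the appendices. No data analysis or simulation is reported.

## 2. Phase space and model

We take embedding dimension one, so that the state is the index, or its logarithm, $X_t$. Let $V_t$ be the accumulated variance, a continuous, strictly increasing and unbounded clock with $V_0=0$. The model is

$$X_t=Y(V_t),\qquad Y(v)=W(v)+\int_0^v\theta(w)\,dw, \tag{2.1}$$

where $W$ is a standard Brownian motion. The drift per unit variance $\theta$ is a nonrandom function that vanishes before the initial bubble time $v^*$. The normal regime is $\theta\equiv0$, with law $P_0$. Two kinds of record are considered.

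**(C)** $X$ is observed continuously. The clock may depend on $W$ in any way.

**(S)** $X$ is observed at discrete dates, and the clock is independent of $W$. We condition on the clock, and call $h$ the largest variance accumulated between two observations.

In case (C) we put $h=0$. Times are measured on the clock $V$ unless stated otherwise, but the procedures never need to know $V$.

Three classical facts will be used, with $\Phi$ the normal distribution function.

- *Ville's inequality.* A nonnegative supermartingale started at 1 ever reaches $e^x$ with probability at most $e^{-x}$.
- *Neyman–Pearson bound.* If two drifts in (2.1) are at $L^2$ distance $\rho$, an event of probability $q$ under one has probability at most $\Phi(\rho+\Phi^{-1}(q))$ under the other.
- *Anderson's inequality.* Adding a nonrandom continuous function to $W$ makes its exit time from $(-\varepsilon,\varepsilon)$ stochastically smaller. For $W$ itself the mean exit time is $\varepsilon^2$.

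## 3. Recurrence Plot

Let $\delta(v,w)=|Y(v)-Y(w)|$. The point $(v,w)$ is recurrent at threshold $\varepsilon$ if $\delta(v,w)<\varepsilon$. As in [1], the distances are available as a grey scale.

**3.1. Vertical lines.** Put $T_0=0$, and let $T_k$ be the first observation time after $T_{k-1}$ such that $(T_{k-1},T_k)$ is not recurrent. Thus one follows a vertical line from the main diagonal to its end, returns to the diagonal, and starts again. We call $[T_{k-1},T_k)$ the $k$-th *line*. Its *direction* is

$$s_k=\operatorname{sign}\,[Y(T_k)-Y(T_{k-1})].$$

The plot determines the directions up to one overall sign, because

$$s_{k+1}=-s_k\iff \delta(T_{k-1},T_{k+1})<\max\{\delta(T_{k-1},T_k),\,\delta(T_k,T_{k+1})\}. \tag{3.1}$$

In case (C), or if all observed moves are smaller than $\varepsilon$, (3.1) just says that $(T_{k-1},T_{k+1})$ is recurrent. The black and white plot is then enough.

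**3.2. The normal regime.** The look of an RP cannot by itself certify a bubble. In any window, $W$ has a positive probability of staying uniformly close to a given continuous curve with the same starting point. Disjoint windows are independent. Hence the "arrow" shape of [1] appears infinitely often under $P_0$, to any prescribed accuracy.

The directions, on the other hand, have an exact law. They are independent fair signs in both of the following cases:

**(a)** $X$ is a continuous local martingale;

**(b)** $X$ is a discrete series whose increments have independent fair signs, independent of the sequence of their absolute values.

If a line never ends, the sequence is completed by coin tosses. In case (a), $X$ is a time-changed Brownian motion, and a time change leaves the directions unchanged [18]. In case (b), reversing all increments after $T_k$ preserves the law and the past, and it reverses $s_{k+1}$.

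Case (b) needs no moments and includes symmetric GARCH series. The normal regimes of (C) and (S) are both covered.

## 4. Recurrence Quantification Analysis

The new variable compares the directions with a dictionary of trends. A *pattern* consists of:

- a threshold $\varepsilon=2^j$, $j\in\mathbb Z$;
- a starting index $k_0\ge0$;
- $J\geq1$ pairs of integers $(r_i,z_i)$, with $r_i\ge0$.

The lines after line $k_0$ are grouped into $J$ consecutive blocks. Block $i$ has *rank* $r_i$, contains $4^{r_i}$ lines, and carries the weight

$$\mu_i=\mu_{i-1}+z_i2^{-r_i},\qquad \mu_0=r_0=0.$$

Put $\lambda_k=\mu_i$ if line $k$ is in block $i$, and $\lambda_k=0$ outside the blocks. The *cost* of the pattern is

$$\Gamma=\Gamma_0+\sum_{i=1}^J\big(3+|z_i|+|r_i-r_{i-1}|\big), \tag{4.1}$$

$$\Gamma_0=\ln(k_0+3)+2\ln\ln(k_0+3)+2\ln(|j|+2).$$

The variable and its alarm time are

$$\mathrm{CRIT}(v)=\sup_{\rm patterns}\Big\{\sum_{k:\,T_k\le v}\big(\lambda_ks_k-\tfrac12\lambda_k^2\big)-\Gamma\Big\},\qquad \tau=\inf\{v:\mathrm{CRIT}(v)>\ln(1/\alpha)\}. \tag{4.2}$$

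The dictionary is symmetric under $z\to-z$, so CRIT depends on the RP only. The level $\alpha\le1/2$ is the only parameter.

**Theorem 1.** *In cases (a) and (b), $P(\tau<\infty)\le\alpha$.*

*Proof.* Since $\cosh\lambda\le e^{\lambda^2/2}$, the exponential of the sum in (4.2) is a supermartingale for each pattern. By Ville's inequality, that pattern ever causes an alarm with probability at most $\alpha e^{-\Gamma}$.

It remains to sum $e^{-\Gamma}$. Each block contributes a factor of at most $e^{-3}\coth^2(1/2)<1/4$, so the sum over all block sequences is below $1/3$. The sum over $k_0$ is below $1/\ln2<1.45$. The sum over $j$ is below $1.05$. The product is less than 1. ∎

## 5. Warning time

Allow a delay $D$, and suppose that $v^*\le ND$ for an integer $N\ge1$. Put

$$b=\ln\frac N\alpha,\qquad \rho^2=\int_{v^*}^{v^*+D}\theta^2,\qquad \Pi(\tau,\theta)=P(\tau\le v^*+D\mid\tau>v^*). \tag{5.1}$$

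The number $b$ is large if the level is small or the record is long. The power $\Pi$ is the probability of a timely warning. If the crash comes after $v^*+D$, such a warning precedes it.

Let $\mathrm{TV}$ denote total variation. For $K\ge1$, call $\theta$ *$K$-regular* on the window $I=[v^*,v^*+D]$ if:

**(R1)** $\sqrt D\,\big(|\theta(v^*)|+\mathrm{TV}_I\,\theta\big)\le b^K$;

**(R2)** $I$ can be cut into at most $K\ln b$ intervals $I_p$ with $\sum_p\big(|I_p|\,(\mathrm{TV}_{I_p}\theta)^2\big)^{1/3}\le Kb^{1/3}$.

The critical size of $\theta$ will turn out to be $\sqrt{b/D}$. All monotone drifts bounded by a fixed multiple of this size are regular. So is any fixed shape of bounded variation scaled to this size, and so are the singular log-periodic drifts of Sect. 8.

### 5.1. What the RP achieves

**Theorem 2.** *Suppose that $\theta$ is $K$-regular, $|\ln D|\le b^K$ and $h\le Db^{-15K}$. Then*

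$$\Pi(\tau,\theta)\ge\Phi\big(\rho-\sqrt{2b}\big)-c\,b^{-1/6}, \tag{5.2}$$

*where $c$ depends only on $K$.*

The rule $\tau$ uses none of $\theta$, $v^*$, $D$, $N$, $K$ or $V$.

*Proof.* We may assume $b$ large. Constants $c$ depend only on $K$ and may change from line to line.

*Step 1: the threshold.* Put $M=b^K$ and choose $\varepsilon=2^j$ with $M^6\le D/\varepsilon^2<4M^6$. Then $\ln(|j|+2)\le c\ln b$. By Brownian scaling we may use units in which $\varepsilon=1$. In these units

$$M^6\le D<4M^6,\qquad \Lambda:=|\theta(v^*)|+\mathrm{TV}_I\,\theta\le M^{-2},\qquad h\le4M^{-9}. \tag{5.3}$$

Set $\theta=0$ after the window, which does not affect $\Pi$. Let $k_0$ be the first index with $T_{k_0}\ge v^*$. The increments

$$y_k=Y(v^*+k)-Y(v^*+k-1)$$

are independent of each other and of the past up to $v^*$. They are Gaussian with unit variance, and their means $\bar a_k$ are the averages of $\theta$ over unit cells.

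Lemma B (Appendix B) provides an integer $n=D-O(M^4)$ such that, given the past, with probability at least $1-cb^{-1/3}$,

$$T_{k_0+n}\le v^*+D,\qquad \max_{k\le n}\Big|\sum_{i\le k}(s_{k_0+i}-y_i)\Big|\le cM^2b^{1/3}. \tag{5.4}$$

It also gives $k_0\le cbNM^6$ outside an event of probability $1/b$. By Theorem 1, $P(\tau>v^*)\ge1/2$, so this event has conditional probability at most $2/b$.

*Step 2: the pattern.* Apply Lemma A (Appendix A) to $a_k=\theta(v^*+k)$, $k\le n$, with the pieces given by (R2). The resulting pattern has at most $c(b^{1/3}+\ln^3b)\le cb^{1/3}$ blocks. Start it at $k_0$ and number its weights from 1. In the Euclidean norm of $\mathbb R^n$ we have $\|a-\bar a\|\le\Lambda$. Therefore

$$\Gamma\le\ln N+cb^{1/3},\qquad \|\lambda-\bar a\|^2\le cb^{1/3},\qquad |\lambda_1|+\sum_{k<n}|\lambda_{k+1}-\lambda_k|\le\Lambda. \tag{5.5}$$

Moreover $\|\bar a\|^2=\rho^2+O(1)$. Indeed, averaging over cells loses at most $\Lambda^2$, and the unused end of the window carries $O(\Lambda^2M^4)$.

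*Step 3: the score.* Let $G=\sum_{k\le n}(\lambda_ky_k-\lambda_k^2/2)$. By summation by parts and (5.4), replacing $y_k$ by $s_{k_0+k}$ changes $G$ by at most $2\Lambda\cdot cM^2b^{1/3}\le cb^{1/3}$. Hence, outside the exceptional events of Step 1, the alarm is timely as soon as $G>b+cb^{1/3}$.

The variable $G$ is Gaussian and independent of the past. Its mean is

$$\tfrac12\|\bar a\|^2-\tfrac12\|\lambda-\bar a\|^2\ge\tfrac12\rho^2-cb^{1/3},$$

and its standard deviation is $\|\lambda\|=\rho+O(b^{1/6})$.

Put $x=\rho-\sqrt{2b}$. If $x<-b^{1/6}$, (5.2) is trivial. Otherwise $\rho\ge\sqrt b$, and

$$P(G>b+cb^{1/3})\ge\Phi\Big(\frac{x(\rho-x/2)-cb^{1/3}}{\|\lambda\|}\Big).$$

For $|x|\le b^{1/6}$ the argument of $\Phi$ is $x+O(b^{-1/6})$. For $x>b^{1/6}$ it is at least $b^{1/6}/4-O(b^{-1/6})$. Both cases give (5.2). ∎

The proof is conditional on the past, apart from the bound on $k_0$, which does not involve $\theta$. Thus $\theta$ may also depend on the path up to $v^*$. The right side of (5.2) is then averaged over the past given $\tau>v^*$, with zero in its place where $\theta$ is not regular.

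### 5.2. What no rule can achieve

We now give a competitor the whole path $Y$, the clock, and the values of $D$ and $N$.

**Theorem 3.** *Let $\tau'$ be any stopping time of $Y$ with $P_0(\tau'<\infty)\le\alpha$, and let $b$ be large enough. Take $N$ initial times whose windows $(v^*,v^*+D]$ are disjoint. For all of them, with fewer than $N/b$ exceptions, the following hold with absolute constants $c,c'>0$.*

*(i) For every $\theta$, $\ \Pi(\tau',\theta)\le\Phi(\rho-\sqrt{2b})+c\,b^{-1/2}\ln b$.*

*(ii) There is a positive, nondecreasing, 1-regular $\theta$ with $\rho=\sqrt{2b}$ and $\Pi(\tau',\theta)\le\frac12-c'b^{-1/6}$.*

*Proof.* The $P_0$-probabilities of an alarm in the $N$ windows add up to at most $\alpha$. Fewer than $N/b$ of them can exceed $b\alpha/N$. For every other window,

$$\Pi(\tau',0)\le2be^{-b}. \tag{5.6}$$

The increments after $v^*$ are independent of the event $\{\tau'>v^*\}$, so conditioning on it does not change likelihood ratios. Part (i) follows from the Neyman–Pearson bound, because $\Phi^{-1}(2be^{-b})=-\sqrt{2b}+O(b^{-1/2}\ln b)$.

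For (ii), rescale the window to $[0,1]$. Fix a smooth function $\varphi$, supported in $(0,1)$, of unit $L^2$ norm and orthogonal to $1$ and $v$. Let $J=\lfloor c_0b^{1/3}\rfloor$ and $\varphi_i(v)=\sqrt J\,\varphi(Jv-i+1)$. For signs $\xi_i=\pm1$ define

$$\theta_\xi(v)=\kappa(1+v)+\sum_{i=1}^J\xi_i\varphi_i(v),\qquad \tfrac73\kappa^2=2b-J.$$

The terms are orthogonal, so $\rho^2=2b$. Also $b/2\le\kappa^2\le b$. Choose $c_0$ so small that $J^{3/2}\max|\varphi'|\le\sqrt{b/2}$. Then every $\theta_\xi$ rises monotonically from $\kappa$ to $2\kappa$ and is 1-regular.

Let $Q$ be the law obtained by drawing the signs at random. Its log likelihood ratio with respect to $P_0$ is

$$L=L_0+R,\qquad R=\sum_{i=1}^J\big(\ln\cosh Z_i-\tfrac12\big),\qquad Z_i=\int\varphi_i\,dY,$$

where $L_0$ is the log likelihood ratio of the drift $\kappa(1+v)$.

Under $Q$, the variable $L_0$ is Gaussian with mean $b-J/2$ and variance $2b-J$. Under $P_0$, the $Z_i$ are independent standard Gaussians, independent of $L_0$. Hence

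$$E_Q\,e^R=E_0\,e^{2R}=(\cosh1)^J\le e^{0.44J},$$

and Markov's inequality gives $Q(R>0.45J)\le e^{-0.01J}$.

Split the event of a timely alarm according to whether $L>b-2\ln b$, and use (5.6) on the other part. The average of $\Pi(\tau',\theta_\xi)$ over $\xi$ is then at most

$$Q(L>b-2\ln b)+\frac2b\le\Phi\Big(\frac{2\ln b-0.05J}{\sqrt{2b-J}}\Big)+e^{-0.01J}+\frac2b\le\frac12-c'b^{-1/6}.$$

At least one $\xi$ does no better than the average. ∎

### 5.3. The optimal loss

Take the initial times $0,D,\dots,(N-1)D$. A rule that knows the shape of the bubble can test each window at level $\alpha/N$, and it attains the bound (i) up to the stated error. Thus $\Phi(\rho-\sqrt{2b})$ is the power curve of a fully informed observer.

For a continuous record with $|\ln D|\le b^K$, Theorems 1–3 give

$$\inf_{\tau'}\ \sup_{v^*,\ \theta\ K\text{-regular}}\Big[\Phi\big(\rho-\sqrt{2b}\big)-\Pi(\tau',\theta)\Big]\asymp b^{-1/6}, \tag{5.7}$$

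and the RP rule (4.2) attains this order. Here $\asymp$ means equality up to constant factors. For comparison, first order optimality locates the critical value of $\rho$ only within $o(\sqrt b)$, whereas the power rises from near 0 to near 1 over a range of $\rho$ of order one.

Part (i) also shows that $(m-1)d$ cannot be a general law for the delay. A constant drift $\theta$ requires a delay of about $2b/\theta^2$, whatever the embedding.

## 6. Initial bubble time

An arbitrarily weak drift could have been present unnoticed for an arbitrarily long time. A two-sided statement about $v^*$ therefore needs a minimal strength. We assume $\theta\ge\theta_0>0$ after $v^*$, with $\theta_0$ given and the shape otherwise arbitrary. The overall sign of the directions is fixed by looking at one price change.

Choose a threshold $\varepsilon$ and an error probability $\gamma$, and put

$$u=\theta_0\varepsilon,\qquad L_k=\sum_{i\le k}(us_i-\ln\cosh u),\qquad x=\ln(2/\gamma)+2u.$$

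At time $v$, keep the interval $[T_k,T_{k+1})\cap[0,v]$ if

$$T_k\le v\quad\text{and}\quad L_k\le x+\min_{i:\,T_i\le v}L_i. \tag{6.1}$$

Let $\mathcal C(v)$ be the union of the kept intervals. Their ends are observed dates, so the clock is again not needed.

**Theorem 4.** *(i) In case (C), and in case (S) with any sampling,*

$$P\big(v^*\in\mathcal C(v)\text{ for all }v\ge v^*\big)\ge1-\gamma.$$

*(ii) In case (C), for $u\le1$ and $g=u\tanh u-\ln\cosh u$, the expected total length of $\bigcup_{v\ge v^*}\mathcal C(v)$ is at most $2\varepsilon^2(x+c\sqrt x)/g$, with $c$ absolute. As $\gamma,u\to0$ this bound is*

$$(4+o(1))\,\theta_0^{-2}\ln(1/\gamma). \tag{6.2}$$

*(iii) Let a random set, built from $Y$ on a fixed interval, cover every possible initial time with probability at least $1-\gamma$ when the drift is exactly $\theta_0$. Put $z=\Phi^{-1}(1-\gamma)$. If $v^*$ is at least $z^2/\theta_0^2$ from both ends of the interval, the expected length of the set is at least $(4-o(1))\theta_0^{-2}\ln(1/\gamma)$ as $\gamma\to0$.*

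By (i), the set may be consulted at the alarm or at any later moment of the bubble. By (ii), its size does not grow with the length of the record.

*Proof.* Define $\ell$ by $T_\ell\le v^*<T_{\ell+1}$.

*Lines before the bubble.* Under $P_0$, reflecting the increments of a single line preserves the law and all the $T_k$. Hence, given the $T_k\le v^*$, the signs $s_1,\dots,s_\ell$ are independent and fair.

*Lines in the bubble.* Consider a line that starts at or after $v^*$. If the drift is exactly $\theta_0$, Girsanov's formula makes each upward path at least $e^{2u}$ times as likely as its mirror image. A larger drift raises the path, which preserves an upward exit. Therefore

$$P(s_k=1\mid\text{past})\ge\frac{e^u}{2\cosh u}. \tag{6.3}$$

(i) Given $\ell$, the sequence $\exp(L_\ell-L_{\ell-i})$, $0\le i\le\ell$, is a martingale. By (6.3), $\exp(L_{\ell+1}-L_{\ell+1+i})$, $i\ge0$, is a supermartingale. Also $|L_{\ell+1}-L_\ell|\le2u$. Two applications of Ville's inequality show that $\min_iL_i<L_\ell-x$ has probability at most $\gamma$. Outside this event the interval containing $v^*$ is always kept.

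(ii) An interval kept at some $v\ge v^*$ has $L_k\le L_\ell+x$. The steps of $L$ have range $2u$. Their conditional means are at least $g$ in the bubble, and equal $-\ln\cosh u\le-g$ before it.

Put $x'=x+2u$ and

$$q_i=\exp\Big(-\frac{(ig-x')^2}{2iu^2}\Big)\ \text{ if } ig>x',\qquad q_i=1\ \text{ otherwise}.$$

By the Hoeffding–Azuma inequality, the condition $L_k\le L_\ell+x$ has probability at most $q_i$ for $k=\ell+1+i$. The same bound holds for $k=\ell-i$, conditionally on the times $T_k\le v^*$.

The sequence $q_i$ is nonincreasing, and $u^2/5\le g\le u^2/2$. Comparison with an integral gives

$$\sum_{i\ge0}q_i\le1+\frac{x'}g+\frac1g\int_0^\infty e^{-y^2/(10(x'+y))}dy\le\frac{x+c\sqrt x}{g}.$$

To the right of $v^*$, the condition on $L_k$ is decided at time $T_k$. By Anderson's inequality the following line has conditional mean length at most $\varepsilon^2$, and so has $T_{\ell+1}-v^*$. This side contributes at most $\varepsilon^2(1+\sum q_i)$.

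To the left, a point $w<v^*$ is kept with probability at most $E\,q_\nu$, where $\nu$ is the number of $T_k$ in $(w,v^*]$. By Anderson's inequality, $\nu$ is stochastically at least the number of lines completed in time $v^*-w$ from a fresh start. Such a count stays at each value for a mean time $\varepsilon^2$. Integration over $w$ gives at most $\varepsilon^2\sum q_i$.

Adding the two sides proves the bound, and $g\sim u^2/2$ gives (6.2).

(iii) The drifts starting at $w$ and at $v^*$ are at distance $\theta_0\sqrt{|w-v^*|}$. By the Neyman–Pearson bound, when $v^*$ is the true time the set contains $w$ with probability at least $\Phi(z-\theta_0\sqrt{|w-v^*|})$. The integral over $|w-v^*|\le z^2/\theta_0^2$ is $(2-o(1))z^2/\theta_0^2$, and $z^2\sim2\ln(1/\gamma)$. ∎

## 7. Practical considerations

Theorems 1 and 4(i) hold at every sample size, daily data included. Theorem 1 remains true if the supremum in (4.2) is restricted to a convenient finite dictionary.

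Theorem 2 is asymptotic, and neither its constant nor the exponent in its sampling condition has been optimized. A cruder but explicit guarantee holds for any sampling when $\theta\ge\theta_0$. The alarm has been given by the end of the first $4^r$ lines that start in the bubble, with probability at least $1-e^{-y}$ given the past, provided that

$$2^r\tanh u\ge1+\sqrt{2y}+\sqrt{2\big(\ln(1/\alpha)+\Gamma_0+r+4\big)}. \tag{7.1}$$

Here $\varepsilon=2^j$, and $\Gamma_0$ is evaluated at the start of these lines. To see this, let $Z$ be $2^{-r}$ times the sum of their directions. By (6.3) and the Hoeffding–Azuma inequality, $Z\ge2^r\tanh u-\sqrt{2y}$ with the stated probability. A single block, with $z_1$ the integer nearest to $Z-1$, then gives $\mathrm{CRIT}>(Z-1)^2/2-r-4-\Gamma_0$.

Two limits of the model should be kept in mind. The normal regime has no drift, so a benchmark growth rate must be subtracted first, and any sustained departure from it counts as critical. Also, for discrete records Theorem 1 does not cover skewed returns or a volatility that depends on past signs.

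## 8. Log-periodic bubbles

In this section time is calendar time, the record is continuous, and the volatility $\sigma$ is constant. From $t^*$ to the critical time $t_c$ the drift of $X$ is $f'(t)$. With $s=t_c-t$, the trend $f$ is either the law considered in [1] or the power law of [25]:

$$f=A+B\ln s\,\{1+C\cos(\omega\ln s+\phi)\}, \tag{8.1}$$

$$f=A+s^\zeta\{B+C\cos(\omega\ln s+\phi)\},\qquad \zeta<\tfrac12,\ \zeta\ne0. \tag{8.2}$$

We assume $B\omega\neq0$. Put $\rho(t)^2=\sigma^{-2}\int_{t^*}^tf'^2$, with $\rho(t)=0$ before $t^*$ and $\rho(t)=\infty$ from $t_c$ on.

**Corollary 1.** *As $\alpha\to0$, the probability that $t^*<\tau<t_c$ tends to one, and*

$$P\big(\rho(\tau)\le\sqrt{2\ln(1/\alpha)}+x\big)\to\Phi(x)\quad\text{for every }x. \tag{8.3}$$

*For any other rule with false alarm probability at most $\alpha$, the upper limit of this probability is at most $\Phi(x)$, even if the rule knows $f$, $\sigma$, $t^*$ and $t_c$.*

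*Proof.* Let $F(s)=s^{\zeta-1}$ for (8.2). For (8.1), let $F(s)=(1+|\ln s|)/s$ if $C\ne0$, and $F(s)=1/s$ if $C=0$. Then $f'=O(F)$ and $f''=O(F/s)$.

To leading order, $f'/F$ is a nonzero periodic function of $\ln s$. Integrating over periods gives $\rho(t_c-s)^2\asymp sF(s)^2$ as $s\to0$, which diverges.

End the window at the time $t_c-s$ where $\rho=\sqrt{2\ln(1/\alpha)}+x$. Then $D$ converges to a positive limit, $N$ can be kept fixed, and $b=\ln(1/\alpha)+O(1)$. Both $1/s$ and $F(s)$ are bounded by powers of $b$, which gives (R1).

Cut the window at the times $t_c-2^is$. There are $O(\ln b)$ pieces, and piece $i$ contributes $O\big((2^isF(2^is)^2)^{1/3}\big)$ to (R2). These bounds decay geometrically in $i$, so their sum is $O(b^{1/3})$.

Theorem 2 now gives the lower limit in (8.3). The Neyman–Pearson bound gives the upper limit, for $\tau$ and for every other rule. ∎

For the pure logarithmic divergence ($C=0$ in (8.1)), (8.3) says that

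$$\frac{|B|}{\sigma\sqrt{t_c-\tau}}-\sqrt{2\ln(1/\alpha)}$$

is asymptotically standard normal. The best possible notice of the crash is thus $t_c-\tau\sim B^2/(2\sigma^2\ln(1/\alpha))$, and the RP gives it.

For a fixed trend (8.2) with $\zeta>1/2$, the integral of $f'^2$ up to $t_c$ is finite. The Neyman–Pearson bound then shows that every rule warns in time with vanishing probability as $\alpha\to0$.

## 9. Explosive bubbles

The usual econometric model is a daily random walk with standard Gaussian steps $e_i$, which after day $t_*$ becomes

$$X_i=(1+\beta t_*^{-\eta})X_{i-1}+e_i,\qquad\beta>0.$$

We take $X_0=0$ and $1/2<\eta<1$, the range in which the initial drift is hidden in the daily noise.

**Corollary 2.** *For fixed $\alpha$ and $t_*\to\infty$, given no earlier alarm, $\tau-t_*=O_P(t_*^{2\eta-1}\ln t_*)$.*

*Proof.* Take $D=\lceil y\,t_*^{2\eta-1}\ln t_*\rceil$ and $N=\lceil t_*/D\rceil$, so that $b\sim2(1-\eta)\ln t_*$. Compare the model with the constant drift $\theta=\beta t_*^{-\eta}X_{t_*}$. For this drift $\rho^2\sim\beta^2yZ^2\ln t_*$, where $Z=X_{t_*}/\sqrt{t_*}$ is standard normal.

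Given the past, the Kullback–Leibler divergence between the two laws on the window is at most

$$\tfrac12\beta^2t_*^{-2\eta}\sum_{i<D}(i+\theta^2i^2)\le\tfrac12\beta^2t_*^{-2\eta}D^2(1+\rho^2).$$

This tends to zero in probability, so the constant drift may be used instead.

The conditions of Theorem 2 hold with $K=2$ and $h=1$, with probability tending to one. By the remark after its proof,

$$\liminf\Pi\ge1-2P\big(\beta^2yZ^2\le5(1-\eta)\big).$$

The right side tends to one as $y\to\infty$. ∎

Consider in contrast the statistics of [6, 7, 8], with shortest window a fixed fraction of the sample. They are continuous functionals of the rescaled path $X/\sqrt{t_*}$ and of the mean squared increment. During the first $o(t_*^\eta)$ days of the bubble these change by $o_P(1)$. Such a statistic can therefore cross its critical value in that period only if it was already within $o_P(1)$ of it.

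The delay in Corollary 2 is shorter than this time scale by a factor of order $t_*^{1-\eta}/\ln t_*$. Up to the logarithm it equals the known error of retrospective least squares dating (see [12]). In this Gaussian example the drift is nearly constant, so the same rate is to be expected from parametric likelihood ratio rules [13]. The RP rule reaches it without being given the model.

## 10. Conclusion

The proposal of [1], that recurrences reveal a bubble before it bursts and locate its beginning, has been given a proof in the model (2.1). The information lies in the directions of successive vertical lines. In the normal regime they are coin tosses, which gives exact control of false alarms. In the critical regime they carry enough information to match a fully informed observer, up to a loss of order $b^{-1/6}$ that no method can avoid. They also date the bubble with the optimal constant (6.2).

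The best constant in (5.7) remains open, as does the performance of CRIT on index records of ordinary length.

## Appendix A. Approximation by a pattern

**Lemma A.** *Let $a_1,\dots,a_n$ satisfy $|a_1|+\sum|a_{k+1}-a_k|\le\Lambda\le1$. Cut $\{1,\dots,n\}$ into $P$ intervals, with $n_p$ elements and internal variation $\Lambda_p$. Then there is a sequence of $J$ blocks covering $\{1,\dots,n\}$, with*

$$J\le c\sum_p(n_p\Lambda_p^2)^{1/3}+cP\ln^2(n+2)$$

*for an absolute constant $c$, such that*

$$\Gamma-\Gamma_0\le9J,\qquad\sum_{k\le n}(\lambda_k-a_k)^2\le4J,\qquad|\lambda_1|+\sum_{k<n}|\lambda_{k+1}-\lambda_k|\le\Lambda.$$

*Proof.* Extend $a$ by a constant beyond $n$. Suppose block $i$ starts at index $k_i$. Call a rank $r$ admissible if the variation of $a$ on $[k_i,k_i+4^r]$ is at most $2^{-r}$. Rank 0 always is.

Let $r_i$ be the largest admissible rank not exceeding $r_{i-1}+1$. Let $z_i$ be $2^{r_i}(a_{k_i}-\mu_{i-1})$ rounded toward zero. Stop once $n$ is covered.

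*Error.* We have $|a_{k_i}-\mu_i|<2^{-r_i}$. Hence $|a_k-\mu_i|\le2\cdot2^{-r_i}$ throughout the block and at $k=k_{i+1}$. The squared error of each block is therefore at most 4.

*Cost.* The same bound gives $|z_{i+1}|\le4$, and $|z_1|\le2$. The ranks are nonnegative and rise by at most one at a time, so $\sum|r_i-r_{i-1}|\le2J$. The blocks thus cost at most $9J$.

*Variation.* Put $a_{k_0}=0$ here. Rounding toward zero gives

$$|\mu_i-\mu_{i-1}|+|a_{k_i}-\mu_i|=|a_{k_i}-\mu_{i-1}|\le|a_{k_i}-a_{k_{i-1}}|+|a_{k_{i-1}}-\mu_{i-1}|.$$

Summing over $i$ bounds the variation of $\lambda$ by $\Lambda$.

*Number of blocks.* Call block $i$ *stopped* if $r_i\le r_{i-1}$. A stopped block of rank $r$ has variation above $2^{-r-1}$ on $[k_i,k_i+4^{r+1}]$.

Blocks of rank $r$ start at least $4^r$ apart. So each increment of $a$ lies in at most four of these ranges, and at most four ranges starting in piece $p$ pass its right end. At most $8\Lambda_p2^r+4$ stopped blocks of rank $r$ therefore start in piece $p$.

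From one stopped block until the next, the rank rises by one at each block. Such a run contains at most one block of rank $r$, and then begins with a rank at most $r$. Only one run can enter piece $p$ without beginning at a stopped block of that piece. Summing the previous bound over ranks up to $r$, the number of blocks of rank $r$ starting in piece $p$ is at most

$$\min\{\,n_p4^{-r}+1,\ 16\Lambda_p2^r+4r+5\,\}.$$

All ranks are at most $1+\log_4n$. Sum over $r$, splitting the two geometric series where $8^r=n_p/(16\Lambda_p)$. This gives $c(n_p\Lambda_p^2)^{1/3}+c\ln^2(n+2)$. Summing over $p$ completes the proof. ∎

## Appendix B. Lines and Gaussian increments

**Lemma B.** *Assume (5.3), with $\varepsilon=1$, $M=b^K$, $b$ large, and $\theta=0$ after the window. There is a constant $c_1$ such that, for $\Delta=c_1M^4$ and $n=\lfloor D-\Delta\rfloor$, (5.4) holds with probability at least $1-cb^{-1/3}$ given the past up to $v^*$. Moreover $P(k_0>cbNM^6)\le1/b$.*

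*Proof.* Let $H$ be the duration of a line. Let $\Omega$ be the amount by which the largest distance of $Y$ from its starting value during the line exceeds 1. Expectations involving a line are conditional on the past at its start.

*Durations.* With a fixed probability $p_0>0$, the minimum of $W$ on $[v+2,v+3]$ exceeds its maximum on $[v,v+1]$ by more than 5. Both intervals contain an observation, and $|\theta|\le1$. On this event two observations differ by more than 2, so the line in progress at $v$ ends by $v+3$.

Hence $H$ has a uniformly geometric tail, and so has $T_{k_0}-v^*$. In particular $EH^2\le c$.

*Overshoots.* In case (C), $\Omega=0$. In case (S), every moment of a line is within $h$ of an earlier observation at distance less than 1 from the starting value.

Let $\omega_i$ be the modulus of continuity of $Y$, at lag $4M^{-9}$, between $i$ and $i+2$ time units after the start. Then $\Omega^2\le\sum_{i\ge0}\mathbf 1_{\{H>i\}}\omega_i^2$, and $\omega_i$ is independent of $\{H>i\}$. The standard estimate for the Brownian modulus gives $E\omega_i^2\le cM^{-9}\ln M$. Therefore

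$$E\,\Omega^2\le cM^{-8},\qquad E\,\Omega\le cM^{-4}. \tag{B.1}$$

*Mean duration.* Let $U$ be the displacement of $Y$ since the start of the line. Itô's formula and optional stopping give

$$E\,U(H)^2=EH+2E\int_0^HU\theta .$$

The left side is $1+O(M^{-4})$ by (B.1). The last term is at most $2\Lambda E[(1+\Omega)H]\le cM^{-2}$ in absolute value. Thus $EH=1+O(M^{-2})$.

*Times.* Over at most $4M^6$ lines, the accumulated bias of the durations is $O(M^4)$. Their centred sum is a martingale of variance $O(M^6)$. By Kolmogorov's inequality and the tail of $T_{k_0}-v^*$, a suitable $c_1$ gives

$$\max_{0\le k\le n}|T_{k_0+k}-v^*-k|\le\Delta \tag{B.2}$$

with probability at least $1-cM^{-2}$. In particular $T_{k_0+n}\le v^*+D$.

*Positions.* The sum $\sum_{i\le k}s_{k_0+i}$ differs from $Y(T_{k_0+k})-Y(T_{k_0})$ by at most the sum of the $n$ overshoots. By (B.1) and Markov's inequality, this sum is at most $M^2b^{1/3}$ with probability at least $1-cb^{-1/3}$.

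Next, cover the window by $O(M^2)$ overlapping intervals of length $2\Delta$. The reflection principle shows that the modulus of $W$ at lag $\Delta$ is at most $M^2b^{1/3}$, except with probability $cM^2\exp(-b^{2/3}/c)$. The drift adds at most $\Lambda\Delta\le c_1M^2$.

By (B.2), it follows that $|Y(T_{k_0+k})-Y(v^*+k)|\le cM^2b^{1/3}$ for all $0\le k\le n$. This proves (5.4).

*Starting index.* The index $k_0$ is the number of $T_k<v^*$, so its law can be computed under $P_0$. There $EH=E\,U(H)^2\ge1$ for every line. Summing over the lines that start before $v^*$ gives

$$Ek_0\le ET_{k_0}\le v^*+c\le cNM^6.$$

Markov's inequality finishes the proof. ∎
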